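\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\newtheorem{np}[defin]{}
\newenvironment{npar}[1]{\begin{np}\textbf{#1.}}{\end{np}}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
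\newtheorem{lem}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Hodge types at the cusps of Picard modular surfaces]
{Hodge types at the cusps of Picard modular surfaces via an Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ancona computed the Hodge types of the degeneration, at a cusp of a Picard modular surface, of the variation attached to any irreducible representation. We give a short proof of his theorem. The Hodge--Euler characteristic of the degeneration is the numerator of Weyl's character formula for $\GL_3$, and purity determines the degree in which each of its six terms lies. The proof needs neither the theorem of Burgos and Wildeshaus, nor Kostant's theorem, nor the Shimura data of the boundary.
\end{abstract}

\maketitle

\section{Introduction}

\begin{np}
In \cite{Wil}, Wildeshaus attached motives to Picard modular forms, as Scholl \cite{Scho} had done for elliptic modular forms. The varieties carrying these forms are not compact, and the construction requires that certain weights be absent from their boundary cohomology. This absence follows from a theorem of Ancona \cite{Anc}, which gives all the Hodge types at the boundary. The purpose of this note is to prove that theorem in a simpler way.
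\end{np}

\begin{np}
Let $S$ be a Picard modular surface of neat level, $j:S\hookrightarrow S^*$ its Baily--Borel compactification, and $i:\pt\hookrightarrow S^*$ a cusp. For $r\geq1$, let $f:A^r\to S$ be the $r$-th power of the universal abelian threefold. The geometric form of the result is the following.
\end{np}

\begin{thm}[{\cite[Theorem 1.3]{Anc}}]\label{abelian}
For $0\leq p\leq 6r$, put $s=\min\{p,6r-p\}$ and
\[C_p=\min\{s,2r\},\qquad M_p=\min\{s,\lfloor (r+s)/2\rfloor\}.\]
Put $c_p=1$ if $s=1$, and $c_p=0$ otherwise. The set of weights of $i^*R^kj_*R^pf_*\Q_{A^r}$ is
\begin{enumerate}
\item $\{p-t : c_p\leq t\leq C_p\}$ for $k=0$,
\item $\{p+1-t : 0\leq t\leq M_p\}$ for $k=1$,
\item $\{p+3+t : 0\leq t\leq M_p\}$ for $k=2$,
\item $\{p+4+t : c_p\leq t\leq C_p\}$ for $k=3$,
\item empty for $k\geq4$.
\end{enumerate}
\end{thm}

\begin{np}
This is a consequence of a finer statement. The group $G$ defining $S$ is a form of $\GL_3\times\G_m$. Its irreducible representations $F_\lambda$ are indexed by their highest weights $\lambda=(a,b,c,d)\in\Z^4$, with $a\geq b\geq c$. Each of them gives a variation of Hodge structures $\mu(F_\lambda)$ on $S$, pure of weight
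\[w=-a-b-c-2d.\]
Its degeneration at the cusp consists of the mixed Hodge structures
\[H^k_\lambda=i^*R^kj_*\mu(F_\lambda).\]
Here is the main theorem.
\end{np}

\begin{thm}[{\cite[Theorems 1.5 and 4.11]{Anc}}]\label{main}
The Hodge types of $H^k_\lambda$ are as follows, each with multiplicity one:
\begin{enumerate}
\item $(-a-b-d,\,-a-d)$ for $k=0$,
\item $(-a-b-d,\,-b-d+1)$ and $(-a-c-d+1,\,-a-d)$ for $k=1$,
\item $(-a-c-d+1,\,-c-d+2)$ and $(-b-c-d+2,\,-b-d+1)$ for $k=2$,
\item $(-b-c-d+2,\,-c-d+2)$ for $k=3$.
\end{enumerate}
For $k\geq4$ one has $H^k_\lambda=0$.
\end{thm}

\begin{cor}[{\cite[Corollary 1.6]{Anc}}]\label{regular}
If $a>b>c$, then $H^k_\lambda$ avoids the weights $w+k$ and $w+k+1$, for every $k$.
\end{cor}

\begin{np}
The proof in \cite{Anc} has three parts. The mixed Shimura datum of the cusp is computed by Pink's recipe \cite{Pin}. The comparison theorem of Burgos and Wildeshaus \cite{BW} (see also Harris and Zucker \cite{HZ}) then identifies $H^k_\lambda$ with the cohomology of a unipotent group. Finally, Kostant's theorem \cite{Kos} computes that cohomology. The later treatments in \cite{BC} and \cite{Shi} also rest on \cite{BW}.

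We avoid all three parts by computing only an Euler characteristic. The link of the cusp is a circle bundle over an elliptic curve. The Hodge--Euler characteristics of the base and of the fibre are $(1-u)(1-v)$ and $1-uv$, and their product is the Weyl denominator of $\GL_3$. The coefficients contribute the character of $F_\lambda$. So the alternating sum of the Hodge polynomials of the $H^k_\lambda$ is the Weyl numerator, which has six terms. By purity, the degrees $0,1$ have no weight in common with the degrees $2,3$. As $H^0_\lambda$ and $H^3_\lambda$ are lines, this locates every term.

From Hodge theory we use only the basic theorems of Schmid and Saito, which hold for arbitrary variations and which already underlie the definition of $H^k_\lambda$. The only limit Hodge structure that has to be worked out has rank $3$.
\end{np}

\begin{np}
Each ingredient has a history. The multiplicativity of Hodge--Euler characteristics in the absence of monodromy is well known, see for instance \cite{CLMS}. The separation of weights is the semipurity of links, which goes back to Gabber's purity theorem; for Hodge modules see Durfee and Saito \cite{DS}. Looijenga and Rapoport \cite{LR} applied purity at the Baily--Borel boundary, where they determined the weights with local Hecke operators. Kostant \cite{Kos} deduced Weyl's formula from his theorem by taking an Euler characteristic, and arguing in the reverse direction is an old idea in Lie algebra cohomology (compare \cite{Ari}). M\"uller-Stach, Ye and Zuo \cite{MYZ} work, as we do, on the resolution of the cusps by elliptic curves. They use Higgs complexes to obtain mixed Hodge numbers for symmetric powers of the standard representation and for the adjoint representation. What is new here, as far as we know, is the remark that the Euler characteristic and semipurity suffice for the whole of Theorem \ref{main}.
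\end{np}

\begin{npar}{Organization of the paper}
Section 2 fixes the Picard datum, and Section 3 recalls the classical description of a cusp. Section 4 proves Theorem \ref{main} and derives Theorem \ref{abelian} and Corollary \ref{regular} from it. No result of \cite{Anc} is used.
\end{npar}

\begin{npar}{Notation and conventions}\label{conv}
We fix an imaginary quadratic field $E\subset\C$. A mixed Hodge structure, a variation or a Hodge module \emph{with coefficients in $E$} is a rational one endowed with an action of $E$. All the constructions below are functorial, so they preserve this action. Tensor products of such objects are taken over $E$.

The \emph{types} of a mixed Hodge structure $H$ with coefficients in $E$ are those of the direct factor $H_\C=H\otimes_E\C$ of $H\otimes_\Q\C$. They are recorded by the \emph{Hodge polynomial}
\[e(H)=\sum_{p,q}\dim\bigl(\Gr^p_{\Fil}\Gr^W_{p+q}H_\C\bigr)\,u^pv^q\in\Z[u^{\pm1},v^{\pm1}].\]
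It is additive in exact sequences and multiplicative in tensor products. The weights of $H$ are the total degrees of the monomials of $e(H)$.
\end{npar}

\section{The Picard datum and its variations}

This section only sets up definitions, with the normalizations of \cite{Anc}. We refer to \cite{Gor} for Picard surfaces, and to \cite[1.18]{Pin} for the functor $\mu$.

\begin{npar}{The group}\label{group}
Let $V$ be a $3$-dimensional $E$-vector space with a hermitian form $J$ of signature $(2,1)$. Let $G$ be the $\Q$-group of similitudes of $(V,J)$, and $\chi$ its similitude character. The action on $V$ and the character $\chi$ identify $G_E$ with $\GL(V)\times\G_m\cong\GL_3\times\G_m$. Highest weights are taken with respect to the upper triangular matrices. Thus every $F_\lambda$ is defined over $E$, and
\[V=F_{(1,0,0,0)},\qquad\chi=F_{(0,0,0,1)}.\]
\end{npar}

\begin{defin}
Choose an orthogonal basis of $V$ whose last vector is negative. Let $h$ be the morphism from the Deligne torus to $G_\R$ given on complex points by
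\[h(z_1,z_2)=\bigl(\diag(z_1,z_1,z_2),\,z_1z_2\bigr).\]
Its $G(\R)$-conjugacy class $X$ is the ball of negative lines in $V_\C=V\otimes_E\C$. A \emph{Picard modular surface} is the Shimura variety $S$ of $(G,X)$ at a neat level. It is smooth and quasi-projective, and its components are quotients $\Gamma\backslash X$ by neat arithmetic subgroups $\Gamma\subset G(\Q)$.
\end{defin}

\begin{npar}{The canonical construction}\label{mu}
A representation $F$ of $G_E$ is a rational representation of $G$ with an action of $E$. It defines a polarizable variation $\mu(F)$ with coefficients in $E$, and $\mu$ is a tensor functor. On $\Gamma\backslash X$, the monodromy of $\mu(F)$ is the action of $\Gamma$ on $F$. At the point $h$, the part of type $(p,q)$ is the one where $h(z_1,z_2)$ acts by $z_1^{-p}z_2^{-q}$. In particular:
\begin{enumerate}
\item $\mu(V)$ has types $(-1,0)$, $(-1,0)$, $(0,-1)$, and $\mu(\chi)$ has type $(-1,-1)$;
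\item $\mu(F_\lambda)$ has weight $w=-a-b-c-2d$, because $h(z,z)=(z\cdot\mathrm{Id},z^2)$.
\end{enumerate}
The complex variation written $\mu_{S,\C}(F_\lambda)$ in \cite{Anc} is $\mu(F_\lambda)\otimes_E\C$. Hence the types in the sense of \ref{conv} are the ones considered there.
\end{npar}

\section{The cusp and its resolution}

We recall the shape of $S$ near a cusp (\ref{nbhd}--\ref{resolution}), for which see \cite{Hem} or \cite{AMRT}. We then read off the dimension of $H^k_\lambda$ in the extreme degrees (Lemma \ref{ends}).

\begin{npar}{Neighbourhoods of the cusp}\label{nbhd}
The cusp lies on a component $\Gamma\backslash X$ and is represented by an isotropic $E$-line $D\subset V$. The stabilizer $\Gamma_D$ of $D$ in $\Gamma$ preserves the flag $D\subset D^\perp\subset V$. It acts on the three graded pieces by units of the ring of integers of $E$. These are roots of unity, hence equal to $1$ by neatness. So $\Gamma_D$ is an arithmetic subgroup of the unipotent group $U\subset G$ attached to the flag. In particular it is cocompact in $U(\R)$ and Zariski dense in $U$.

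Take a basis of $V_\C$, with first vector in $D$, in which $J(x,x)=2\re(x_1\bar x_3)+|x_2|^2$. Then $U(\R)$ is the Heisenberg group of the matrices
\[\gamma(\alpha,t)=\begin{pmatrix}1&-\bar\alpha&-\frac12|\alpha|^2+t\sqrt{-1}\\0&1&\alpha\\0&0&1\end{pmatrix},\qquad\alpha\in\C,\ t\in\R,\]
and $U_\C$ is the group of all unipotent upper triangular matrices. A negative line has a unique generator of the form $(\zeta,z,1)$. By reduction theory, the quotients
\[\Gamma_D\backslash X_R,\qquad X_R=\{(\zeta,z):2\re\zeta+|z|^2<-R\},\qquad R\gg0,\]
form a basis of punctured neighbourhoods of the cusp.
\end{npar}

\begin{npar}{The resolution}\label{resolution}
The centre of $\Gamma_D$ is generated by some $T=\gamma(0,\ell)$ with $\ell>0$, and $\alpha$ identifies $\Gamma_D/\langle T\rangle$ with a lattice $\Lambda\subset\C$. The coordinates $z$ and $\exp(2\pi\zeta/\ell)$ exhibit $\Gamma_D\backslash X_R$ as a bundle of punctured discs over the elliptic curve $Z=\C/\Lambda$. Filling in the centres of the discs, at every cusp, gives the toroidal compactification $\tilde\jmath:S\hookrightarrow\widetilde S$. It is a smooth projective surface, with a morphism to $S^*$ which is the identity on $S$ and whose fibre over our cusp is $\tilde\imath:Z\hookrightarrow\widetilde S$. The class of a small loop around $Z$ is $T$.
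\end{npar}

\begin{lem}\label{ends}
The spaces $H^0_\lambda$ and $H^3_\lambda$ have dimension $1$ over $E$, and $H^k_\lambda=0$ for $k\geq4$.
\end{lem}

\begin{proof}
The group $U(\R)$ acts simply transitively on each level set of $2\re\zeta+|z|^2$. So $H^k_\lambda$ is the cohomology, with coefficients in $F_\lambda$, of the closed orientable $3$-manifold $\Gamma_D\backslash U(\R)$. It vanishes for $k\geq4$. For $k=0$ it is the space of invariants of $\Gamma_D$, and for $k=3$ it is the space of coinvariants, by Poincar\'e duality. By Zariski density we may replace $\Gamma_D$ with $U$. We obtain the highest and the lowest weight line of $F_\lambda$.
\end{proof}

\section{Hodge types of the degeneration}

After listing the general facts that we quote (\ref{facts}), we separate the weights (Lemma \ref{gap}) and compute the Euler characteristic (\ref{euler}--\ref{character}). Theorem \ref{main} follows in \ref{proofmain}. The rest of the section (\ref{wedge}--\ref{proofcor}) treats its two consequences.

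\begin{npar}{Facts from Hodge theory}\label{facts}
Direct and inverse images are those of mixed Hodge modules. They satisfy the usual formalism, including proper base change \cite[\S4]{Sai}. Let $\cV$ be any polarizable variation of weight $w$ on $S$ whose monodromy around $Z$ is unipotent, with logarithm $N$. Fix a point $x\in Z$ and a coordinate disc transversal to $Z$ at $x$.
\begin{enumerate}
\item \emph{Limits} \cite[Theorem 6.16]{Schm}. Along the disc, $\cV$ has a limit mixed Hodge structure $\psi(\cV)$, and $N:\psi(\cV)\to\psi(\cV)(-1)$ is a morphism. The weight filtration is the monodromy filtration of $N$, centred at $w$. The Hodge filtration of $\psi(\cV)_\C$ is a limit of translates of that of $\cV_\C$ by $\exp(\C N)$, so its graded pieces have the same dimensions as those of $\cV_\C$. Both filtrations are compatible with direct sums and tensor products (for the first one see \cite[1.6.9]{Del}), so that $\psi$ is a tensor functor.
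\item \emph{Restriction to a smooth divisor} \cite[2.24 and 3.27]{Sai}. The cohomology sheaves $\cL^q=\tilde\imath^*R^q\tilde\jmath_*\cV$ are admissible variations of mixed Hodge structures on $Z$. They vanish for $q\neq0,1$, and there is an exact sequence of mixed Hodge structures
\[0\to\cL^0_x\to\psi(\cV)\xrightarrow{\,N\,}\psi(\cV)(-1)\to\cL^1_x\to0.\]
\item \emph{Fixed part} \cite[4.19]{SZ}. The monodromy invariants of an admissible variation on $Z$ form a constant subvariation.
\item \emph{Purity} \cite[4.5]{Sai}. The intermediate extension $\cI=j_{!*}(\cV[2])$ is pure of weight $w+2$. Hence $H^l(i^*\cI)$ has weights $\leq w+2+l$, and $H^l(i^!\cI)$ has weights $\geq w+2+l$.
\end{enumerate}
From now on $\cV=\mu(F_\lambda)$, so that $N=\log T$. We write $e_k=e(H^k_\lambda)$.
\end{npar}

\begin{lem}[Semipurity, compare \cite{DS}]\label{gap}
The monomials of $e_0$ and $e_1$ have total degree $<w+2$. Those of $e_2$ and $e_3$ have total degree $>w+2$.
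\end{lem}

\begin{proof}
Consider the triangle $i^!\cI\to i^*\cI\to i^*j_*\cV[2]\to i^!\cI[1]$. As $\cI$ is an intermediate extension, $i^*\cI$ lies in degrees $<0$ and $i^!\cI$ in degrees $>0$. So $H^k_\lambda=H^{k-2}(i^*\cI)$ for $k\leq1$, and $H^k_\lambda=H^{k-1}(i^!\cI)$ for $k\geq2$. By \ref{facts}(4), the weights are $\leq w+k$ in the first case and $\geq w+k+1$ in the second.
\end{proof}

\begin{prop}\label{euler}
One has
\[e_0-e_1+e_2-e_3=(1-u)(1-v)(1-uv)\,e(\psi(\cV)).\]
\end{prop}

\begin{proof}
For an admissible variation $\cL$ on $Z$, put $e(Z,\cL)=\sum_k(-1)^ke(H^k(Z,\cL))$. We claim that, if the monodromy group of $\cL$ is unipotent, then
\begin{equation}\label{mult}
e(Z,\cL)=(1-u)(1-v)\,e(\cL_x).
\end{equation}
Both sides are additive in $\cL$. A unipotent group has non-zero invariants in every non-zero representation, so by \ref{facts}(3) and induction on the rank we may assume that $\cL$ is constant. Then $H^k(Z,\cL)=H^k(Z,E)\otimes\cL_x$, and the elliptic curve $Z$ contributes $1-u-v+uv$. This proves the claim.

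The monodromy of $\cL^0$ and $\cL^1$ is the action of $\Gamma_D/\langle T\rangle$ on $\ker N$ and $\coker N$, which is unipotent. So \eqref{mult} applies to both. Proper base change for $\widetilde S\to S^*$ gives $H^k_\lambda=H^k(Z,\tilde\imath^*\tilde\jmath_*\cV)$, whence a long exact sequence of mixed Hodge structures
\[\cdots\to H^k(Z,\cL^0)\to H^k_\lambda\to H^{k-1}(Z,\cL^1)\to H^{k+1}(Z,\cL^0)\to\cdots.\]
Therefore $\sum_k(-1)^ke_k=(1-u)(1-v)\bigl(e(\cL^0_x)-e(\cL^1_x)\bigr)$. By \ref{facts}(2), the last factor equals $(1-uv)\,e(\psi(\cV))$.
\end{proof}

\begin{lem}\label{character}
For every representation $F$ of $G_E$, the polynomial $e(\psi(\mu(F)))$ is the value $\tr(\tau\mid F)$ of the character of $F$ at
\[\tau=\bigl(\diag(u^{-1}v^{-1},\,u^{-1},\,1),\ u^{-1}v^{-1}\bigr).\]
\end{lem}

\begin{proof}
Both sides define ring homomorphisms on the representation ring of $G_E$. This ring is generated by $V$, $\bigwedge^2V$, $(\bigwedge^3V)^{\pm1}$ and $\chi^{\pm1}$. The monomials of $e(\bigwedge^kH)$ are obtained from those of $e(H)$ as the eigenvalues of an exterior power are obtained from those of a matrix. So it is enough to treat $\chi$ and $V$. The case of $\chi$ is clear from \ref{mu}(1).

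On $V$, the operator $N=\log\gamma(0,\ell)$ has rank $1$ and square zero. Thus the weight filtration of the limit is $\im N\subset\ker N\subset V$, and its graded pieces are lines of weights $-2,-1,0$. By \ref{mu}(1) and \ref{facts}(1), the first indices of their types are $-1,-1,0$ in some order. Now $N$ maps $\Gr^W_0$ isomorphically onto $\Gr^W_{-2}$ and lowers the first index by $1$. Hence the index $0$ belongs to $\Gr^W_0$, and the types are $(-1,-1)$, $(-1,0)$, $(0,0)$, as required.
\end{proof}

\begin{npar}{Proof of Theorem \ref{main}}\label{proofmain}
Weyl's formula \cite[\S24.2]{FH} gives the character of $F_\lambda$ at $(\diag(t_1,t_2,t_3),t_4)$ as
\[t_4^d\cdot\frac{\sum_{\sigma\in\mathfrak S_3}\sgn(\sigma)\,t_{\sigma(1)}^{a+2}\,t_{\sigma(2)}^{b+1}\,t_{\sigma(3)}^{c}}{(t_1-t_2)(t_2-t_3)(t_1-t_3)}.\]
At $\tau$ we have $t_2/t_1=v$ and $t_3/t_2=u$, so the denominator is $t_1^2t_2(1-v)(1-u)(1-uv)$. Put
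\[m=a-b+1\geq1,\qquad n=b-c+1\geq1,\qquad\theta=t_1^at_2^bt_3^ct_4^d=u^{-a-b-d}v^{-a-d}.\]
Expanding the numerator, we get from Proposition \ref{euler} and Lemma \ref{character} that
\[e_0-e_1+e_2-e_3=\theta\,\bigl(1-v^m-u^n+u^nv^{m+n}+u^{m+n}v^m-u^{m+n}v^{m+n}\bigr).\]
The monomial $\theta$ has total degree $w+2-m-n$. So the first three terms on the right have degree $<w+2$, and the last three have degree $>w+2$. By Lemma \ref{gap}, the identity splits in two:
\begin{align*}
e_0-e_1&=\theta-\theta v^m-\theta u^n,\\
e_3-e_2&=\theta u^{m+n}v^{m+n}-\theta u^nv^{m+n}-\theta u^{m+n}v^m.
\end{align*}
The $e_k$ have non-negative coefficients, and the three monomials in each line are distinct. Hence $\theta$ occurs in $e_0$, and $\theta u^{m+n}v^{m+n}$ occurs in $e_3$. By Lemma \ref{ends}, each of $e_0$ and $e_3$ is a single monomial with coefficient $1$. We conclude that
\[e_0=\theta,\quad e_1=\theta(v^m+u^n),\quad e_2=\theta(u^nv^{m+n}+u^{m+n}v^m),\quad e_3=\theta u^{m+n}v^{m+n}.\]
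The exponents of these six monomials are the six types of the statement, in the same order. The vanishing for $k\geq4$ is part of Lemma \ref{ends}. \qed
\end{npar}

\begin{rem}
The method is specific to surfaces, where only two degrees lie on each side of the gap of Lemma \ref{gap}. It does not give the functorial description of $i^*j_*\mu$ in \cite{BW}, which holds for general Shimura varieties.
\end{rem}

For Theorem \ref{abelian} we need the constituents of the $\GL_3$-representation
\[P_s=\textstyle\bigwedge^s\bigl((V\oplus V^\vee)^{\oplus r}\bigr).\]
The next lemma is a variant of \cite[Lemma 4.13]{Anc}, and the deduction in \ref{proofabelian} follows the plan of that paper.

\begin{lem}\label{wedge}
Let $0\leq s\leq3r$. A triple $a\geq b\geq c$ is the highest weight of a constituent of $P_s$ if and only if $|a|,|b|,|c|\leq r$ and $s-|a|-|b|-|c|$ is even and non-negative.
\end{lem}

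\begin{proof}
For $1\leq l\leq r$, let $x_{1l},x_{2l},x_{3l}$ be the standard basis of the $l$-th copy of $V$, and $y_{1l},y_{2l},y_{3l}$ the dual basis. The weight of any wedge product of $s$ of these vectors satisfies the conditions, so they are necessary.

Conversely, let $(\lambda_1,\lambda_2,\lambda_3)=(a,b,c)$ satisfy them. Take the wedge product of all the $x_{kl}$ with $l\leq\lambda_k$ and all the $y_{kl}$ with $l\leq-\lambda_k$. It has weight $(a,b,c)$ and degree $|a|+|b|+|c|$. An elementary strictly upper triangular matrix sends each factor either to zero or, up to sign, to another factor. So this product is a highest weight vector. Multiplication by the invariant non-degenerate bivector $\sum x_{kl}\wedge y_{kl}$ is injective from $P_t$ to $P_{t+2}$ for $t<3r$, by the Lefschetz theorem of linear algebra. Repeating it carries our vector to a highest weight vector in $P_s$.
\end{proof}

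\begin{npar}{Proof of Theorem \ref{abelian}}\label{proofabelian}
By Theorem \ref{main}, the weights of $H^k_\lambda$ are
\begin{equation}\label{weights}
\begin{array}{ll}
w-(a-c)&\text{for }k=0,\\
w+1-(b-c)\ \text{ and }\ w+1-(a-b)&\text{for }k=1,\\
w+3+(b-c)\ \text{ and }\ w+3+(a-b)&\text{for }k=2,\\
w+4+(a-c)&\text{for }k=3.
\end{array}
\end{equation}
The first relative homology of $A$ is the variation attached to $V$, viewed as a rational representation \cite{Gor}, and $V\otimes_\Q E=V\oplus(V^\vee\otimes\chi)$. So $R^pf_*\Q_{A^r}\otimes_\Q E$ is the variation, of weight $w=p$, attached to a representation whose restriction to $\GL_3$ is $P_p$. Moreover $P_{6r-p}\cong P_p^\vee\cong P_p$. It remains to find the values of $a-c$, $a-b$ and $b-c$ on the triples of Lemma \ref{wedge}, for $s=\min\{p,6r-p\}$. In the triples below, $\epsilon\in\{0,1\}$ is chosen so that $|a|+|b|+|c|$ has the parity of $s$.

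We have $0\leq a-c\leq C_p$. A value $t$ with $1\leq t\leq C_p$ is reached by $(\lceil t/2\rceil,\epsilon,-\lfloor t/2\rfloor)$. The value $0$ is reached by $(\epsilon,\epsilon,\epsilon)$ if $s\neq1$. It is not reached if $s=1$, since the only triples are then $(1,0,0)$ and $(0,0,-1)$.

We have $a-b\leq s$ and $2(a-b)\leq a+(a-b-c)\leq r+s$, so that $0\leq a-b\leq M_p$. Let $0\leq t\leq M_p$. If $t\leq r$, the value $t$ is reached by $(t,0,-\epsilon)$. If $t>r$, it is reached by $(r,r-t,r-t-\epsilon)$. Indeed, for this triple $|a|+|b|+|c|=2t-r+\epsilon\leq s\leq3r$, which also forces $|c|\leq r$.

Finally, the symmetry $(a,b,c)\mapsto(-c,-b,-a)$ shows that $b-c$ takes the same values as $a-b$. \qed
\end{npar}

\begin{npar}{Proof of Corollary \ref{regular}}\label{proofcor}
If $a>b>c$, the weights in \eqref{weights} are smaller than $w+k$ for $k=0,1$, and larger than $w+k+1$ for $k=2,3$. \qed
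\end{npar}

\begin{thebibliography}{CLMS09}

\bibitem[AMRT75]{AMRT} A.~Ash, D.~Mumford, M.~Rapoport and Y.~Tai, \emph{Smooth compactification of locally symmetric varieties}, Math. Sci. Press, Brookline, 1975.

\bibitem[Anc17]{Anc} G.~Ancona, \emph{Degeneration of Hodge structures over Picard modular surfaces}, Int. J. Number Theory \textbf{13} (2017). Numbering as in arXiv:1403.5187.

\bibitem[Ari67]{Ari} F.~Aribaud, \emph{Une nouvelle d\'emonstration d'un th\'eor\`eme de R.~Bott et B.~Kostant}, Bull. Soc. Math. France \textbf{95} (1967), 205--242.

\bibitem[BC22]{BC} J.~Bajpai and M.~Cavicchi, \emph{Bloch--Beilinson conjectures for Hecke characters and Eisenstein cohomology of Picard surfaces}, arXiv:2203.16435.

\bibitem[BW04]{BW} J.~I.~Burgos and J.~Wildeshaus, \emph{Hodge modules on Shimura varieties and their higher direct images in the Baily--Borel compactification}, Ann. Sci. \'Ecole Norm. Sup. \textbf{37} (2004), 363--413.

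\bibitem[CLMS09]{CLMS} S.~Cappell, A.~Libgober, L.~Maxim and J.~Shaneson, \emph{Hodge genera of algebraic varieties, II}, Math. Ann. \textbf{345} (2009), 925--972.

\bibitem[Del80]{Del} P.~Deligne, \emph{La conjecture de Weil, II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[DS90]{DS} A.~Durfee and M.~Saito, \emph{Mixed Hodge structures on the intersection cohomology of links}, Compositio Math. \textbf{76} (1990), 49--67.

\bibitem[FH91]{FH} W.~Fulton and J.~Harris, \emph{Representation theory}, Graduate Texts in Math. 129, Springer, 1991.

\bibitem[Gor92]{Gor} B.~B.~Gordon, \emph{Canonical models of Picard modular surfaces}, in: The zeta functions of Picard modular surfaces, Univ. Montr\'eal, 1992, 1--29.

\bibitem[Hem72]{Hem} J.~C.~Hemperly, \emph{The parabolic contribution to the number of linearly independent automorphic forms on a certain bounded domain}, Amer. J. Math. \textbf{94} (1972), 1078--1100.

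\bibitem[HZ94]{HZ} M.~Harris and S.~Zucker, \emph{Boundary cohomology of Shimura varieties, II. Hodge theory at the boundary}, Invent. Math. \textbf{116} (1994), 243--307.

\bibitem[Kos61]{Kos} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961), 329--387.

\bibitem[LR91]{LR} E.~Looijenga and M.~Rapoport, \emph{Weights in the local cohomology of a Baily--Borel compactification}, in: Complex geometry and Lie theory, Proc. Sympos. Pure Math. 53, Amer. Math. Soc., 1991, 223--260.

\bibitem[MYZ07]{MYZ} S.~M\"uller-Stach, X.~Ye and K.~Zuo, \emph{Mixed Hodge complexes and $L^2$-cohomology for local systems on ball quotients}, arXiv:0707.3084.

\bibitem[Pin90]{Pin} R.~Pink, \emph{Arithmetical compactification of mixed Shimura varieties}, Bonner Math. Schriften 209, 1990.

\bibitem[Sai90]{Sai} M.~Saito, \emph{Mixed Hodge modules}, Publ. RIMS \textbf{26} (1990), 221--333.

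\bibitem[Sch73]{Schm} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem[Sch90]{Scho} A.~J.~Scholl, \emph{Motives for modular forms}, Invent. Math. \textbf{100} (1990), 419--430.

\bibitem[Shi25]{Shi} L.~Shi, \emph{On higher regulators of Picard modular surfaces}, arXiv:2510.08708.

\bibitem[SZ85]{SZ} J.~Steenbrink and S.~Zucker, \emph{Variation of mixed Hodge structure, I}, Invent. Math. \textbf{80} (1985), 489--542.

\bibitem[Wil15]{Wil} J.~Wildeshaus, \emph{On the interior motive of certain Shimura varieties: the case of Picard surfaces}, Manuscripta Math. \textbf{148} (2015), 351--377.

\end{thebibliography}

\end{document}
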